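\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{coro}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bD}{{\mathcal D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\F}{{\mathbb F}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title[Power laws for Sierpi\'nski sponges]{Power laws for self-affine Sierpi\'nski sponges: the index and the range of validity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $h_E(\delta)$ count the $\delta$-connected components of a self-affine Sierpi\'nski sponge $E$. Zhang and Huang showed that $h_E(\delta)\asymp\delta^{-\dim_BE}$ exactly when all major projections of $E$ have trivial points. We prove that $h_E(\delta)\asymp\delta^{-\gamma}$, with an explicit $\gamma$, unless three consecutive major projections have no trivial point. The exception cannot be removed: for every pattern containing three such projections, there is a sponge for which $\log h_E(\delta)/\log(1/\delta)$ has no limit. This happens already in $\R^3$, and for totally disconnected sponges in $\R^4$. We also find the optimal drop of the exponent when the maximal power law fails.
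\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Fix integers $2\le n_1\le\dots\le n_d$ and a set $\bD\subset\prod_{j=1}^d\{0,\dots,n_j-1\}$ of $N\ge1$ digits. Put $\Lambda=\diag(n_1,\dots,n_d)$ and $S_c(x)=\Lambda^{-1}(x+c)$ for $c\in\bD$. The attractor
$$E=\bigcup_{c\in\bD}S_c(E)$$
is a \emph{self-affine Sierpi\'nski sponge}, or a \emph{sponge} for short. We allow equal bases, so that fractal cubes ($n_1=n_d$) are included along with Bedford--McMullen carpets ($d=2$). Throughout, sponges are assumed \emph{non-degenerate}, that is, not contained in a facet of $[0,1]^d$. Nothing is lost, since a constant coordinate can be deleted.

Join two points of $E$ when their distance is at most $\delta$. The classes of the equivalence relation so generated are the \emph{$\delta$-connected components}, and $h_E(\delta)$ is their number. We say that $E$ satisfies the \emph{power law} with \emph{index} $\gamma\ge0$ if $h_E(\delta)\asymp\delta^{-\gamma}$, meaning that $h_E(\delta)\delta^\gamma$ stays between two positive constants for $0<\delta<1$. Index $0$ corresponds to finitely many connected components. The law is \emph{maximal} if $\gamma=\dim_BE$. These properties are Lipschitz invariant. For $\gamma>0$, the power law says that the gap sequence of Rao, Ruan and Yang \cite{RRY} is comparable to $(i^{-1/\gamma})_{i\ge1}$; see \cite{MXX}.

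In the plane the growth of $h_E$ is known. Miao, Xi and Xiong \cite{MXX} determined it for totally disconnected Bedford--McMullen carpets, and Liang, Miao and Ruan \cite{LMR} for all of them. Work in higher dimensions has concentrated on the maximal law. Write $[j]=\{1,\dots,j\}$, and let $\pi_J$ be the projection onto the coordinates in $J\subset[d]$. The sets $\pi_{[j]}E$, $1\le j\le d$, are the \emph{major projections}. A \emph{trivial point} of a set is a point that forms a connected component by itself. Zhang and Huang \cite{ZH} proved that, for $n_1<\dots<n_d$, the maximal power law is equivalent to the existence of trivial points in every major projection; for a fractal cube only $E$ itself has to be tested. Zhang and Yang \cite{ZY} extended this to Lalley--Gatzouras sponges, using trivial points in the open cube.

These theorems leave open whether the other sponges satisfy a power law, and with which index. To answer this we use all coordinate projections.

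\begin{defn}
A set $J\subset[d]$ is \emph{good} if $\pi_JE$ has a trivial point; the empty set is good. Unions of good sets are good (Section 2), so $[j]$ has a largest good subset $G_j$. Put $N_J=\#\pi_J\bD$, with $N_\emptyset=1$, and
$$\theta_j=\frac1{\log n_j}-\frac1{\log n_{j+1}}\quad(n_{d+1}=\infty),\qquad
\gamma(E)=\sum_{j=1}^d\theta_j\log N_{G_j}.$$
The \emph{defect} of $E$ is $\max\{j-\#G_j:\theta_j>0\}$.
\end{defn}

In this notation, the formula of Kenyon and Peres \cite{KP} reads
\begin{equation}\label{eq:dim}
\dim_BE=\sum_{j=1}^d\theta_j\log N_{[j]}.
\end{equation}

\begin{thm}\label{thm:index}
For every sponge $E$ there is $C>0$ such that $h_E(\delta)\ge C\delta^{-\gamma(E)}$ for $0<\delta<1$. If the defect of $E$ is at most $2$, then
$$h_E(\delta)\asymp\delta^{-\gamma(E)}.$$
\end{thm}

Defect $0$ is the case of the maximal power law. The defect is at most $2$ for every carpet, and for every sponge in $\R^3$ with a trivial point.

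When the maximal power law fails, it is shown in \cite{ZY} that $h_E(\delta)=O(\delta^{-\chi})$ for some $\chi<\dim_BE$. For Sierpi\'nski sponges we find the optimal bound. Let
$$B(E)=\{j\in[d]:\pi_{[j]}E\text{ has no trivial point}\}.$$
For $B\subset[d]$ define
$$\kappa(B)=\sum_{\{a,\dots,b\}}\Big(1-\frac{\log n_a}{\log n_{b+1}}\Big),$$
where the sum is over the maximal runs of consecutive integers in $B$.

\begin{thm}\label{thm:drop}
Every sponge $E$ satisfies
$$h_E(\delta)=O\big(\delta^{-(\dim_BE-\kappa(B(E)))}\big).$$
For all $3\le n_1\le\dots\le n_d$ and all $B\subset[d]$, this order of growth is attained by a sponge with $B(E)=B$.
\end{thm}

Since $\kappa(B(E))=0$ exactly when the defect is $0$, Theorems \ref{thm:index} and \ref{thm:drop} contain both criteria of \cite{ZH}. For a fractal cube in base $n$ without trivial points, Theorem \ref{thm:drop} lowers the exponent $\log_n(N-1)$ obtained there to $\log_nN-1$.

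One might expect every sponge to satisfy a power law, as in the plane. This fails in dimension three, even on the logarithmic scale.

\begin{thm}\label{thm:fail}
For all sufficiently large even integers $n_1\le n_2\le n_3\le n_1+4$ there is a sponge $E\subset\R^3$ with these bases such that
\begin{equation}\label{eq:fail}
\liminf_{\delta\to0}\frac{\log h_E(\delta)}{\log(1/\delta)}<\limsup_{\delta\to0}\frac{\log h_E(\delta)}{\log(1/\delta)}.
\end{equation}
In particular, $E$ can be a fractal cube.
\end{thm}

So the bound $2$ on the defect is sharp. More precisely, we determine all the sets $B(E)$ that force a power law.

\begin{thm}\label{thm:range}
Let $B\subset[d]$.

\emph{(i)} If $B$ does not contain three consecutive integers, then every sponge with $B(E)=B$ satisfies the power law with index $\gamma(E)$.

\emph{(ii)} Otherwise, some sponge with $n_1<\dots<n_d$ and $B(E)=B$ satisfies \eqref{eq:fail}. It can be chosen totally disconnected if $d\notin B$.
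\end{thm}

\begin{coro}
Lipschitz equivalent sponges $E,E'$ of defect at most $2$ have $\gamma(E)=\gamma(E')$. All sponges in $\R^d$ satisfy a power law if and only if $d\le2$, and all totally disconnected ones do if and only if $d\le3$.
\end{coro}

Section 2 describes the fibres of a sponge over its largest good projection. Theorems \ref{thm:index} and \ref{thm:drop} are deduced in Section 3. Sections 4 and 5 contain the proofs of Theorems \ref{thm:fail} and \ref{thm:range}.

\section{\textbf{Islands and fibres}}

For $v=v_1\dots v_k\in\bD^k$ put $S_v=S_{v_1}\circ\dots\circ S_{v_k}$. The set $P_v=S_v([0,1]^d)$ is a \emph{pillar} of level $k$, and $E_k$ is the union of these pillars. Let $\Pi:\bD^\N\to E$ be the coding map. We use the same symbols for the sponges $\pi_JE$, and apply $\pi_J$ to words letter by letter. An \emph{island} is a component of some $E_k$ that misses $\partial[0,1]^d$. A subset of a cube is \emph{crossing} if it meets two opposite facets.

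We use three standard topological facts.
\begin{itemize}
\item[(T1)] The component of a point in a decreasing intersection of compact sets is the intersection of its components in those sets.
\item[(T2)] If $X,Y$ are compact, a component of $X$ that misses $Y$ is a component of $X\cup Y$.
\item[(T3)] Two continua in a square that join alternating pairs of boundary points intersect. In particular, a horizontally crossing continuum meets every vertically crossing one.
\end{itemize}

The equivalence of (i) and (iii) below, and the idea of reducing the number of facets, are due to Huang and Rao \cite{HR} and Zhang and Xu \cite{ZX}. We need condition (ii) as well.

\begin{lem}\label{lem:cross}
The following are equivalent: \emph{(i)} $E$ has a trivial point; \emph{(ii)} some component of $E$ is not crossing; \emph{(iii)} there is an island.
\end{lem}

\begin{proof}
Clearly (i) implies (ii). Assume (ii). By (T1), some $E_k$ has a non-crossing component. Among all such components, of all levels, choose $C\subset E_k$ meeting the fewest facets. After reflections, these facets are $\{x_i=1\}$, $i\in I$. Suppose $I\ne\emptyset$.

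Call a word $v\in\bD^m$ \emph{terminal} if $P_v$ meets all these facets. Call $v'\in\bD^m$ a \emph{successor} of $v$ if $P_{v'}=P_v+\Lambda^{-m}e$ for a non-zero $e\in\{0,1\}^d$ supported in $I$. Every non-terminal $v$ has a successor. Indeed, otherwise $S_v(C)$ meets no other pillar of level $m$. It is then a component of $E_{m+k}$ which meets a proper subset of the facets met by $C$, contrary to the choice of $C$. Following successors, we connect each pillar to a terminal pillar of the same level with the same coordinates outside $I$. These coordinates determine the terminal pillar.

In particular, there is a terminal $v\in\bD^k$ with $P_v\subset C$. By non-degeneracy there is a non-terminal digit $c$, so $cv$ has a successor $c'v'$. The words $v'$ and $v$ agree outside $I$, whence $P_{v'}\subset C$. But since $v$ is terminal, passing from $cv$ to $c'v'$ turns all digits of $v$ in some coordinate $i\in I$ into $0$. So $C$ meets $\{x_i=0\}$, a contradiction. Thus $I=\emptyset$ and (iii) holds.

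Assume (iii). Let $C$ be an island of $E_p$. We call $u\in\bD^p$ an \emph{island word} if $P_u\subset C$. For every $v\in\bD^m$, the set $S_v(C)$ is an island of $E_{m+p}$ in the interior of $P_v$. Consequently,
\begin{equation}\label{eq:generic}
\begin{gathered}
\text{if $\omega\in\bD^\N$ contains an island word infinitely often,}\\
\text{then $\Pi(\omega)$ is a trivial point and $\omega$ is its only coding.}
\end{gathered}
\end{equation}
This gives (i).
\end{proof}

Let $J,J'$ be non-empty good sets. Choose $\omega\in\bD^\N$ such that \eqref{eq:generic} applies to both $\pi_J\omega$ and $\pi_{J'}\omega$. Then $\pi_{J\cup J'}\Pi(\omega)$ is a trivial point of $\pi_{J\cup J'}E$. So unions of good sets are good, as claimed in the introduction.

Now let $J\subset[d]$, let $G$ be its largest good subset, and put $H=J\setminus G$. For $\tau\in(\pi_G\bD)^\N$ define the \emph{fibre}
$$F_\tau=\{\pi_H\Pi(\omega):\omega\in\bD^\N,\ \pi_G\omega=\tau\}\subset[0,1]^H.$$
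Then $\{\Pi(\tau)\}\times F_\tau\subset\pi_JE$. This set is the whole slice over $\Pi(\tau)$ when $\tau$ is the only coding of that point. If $G=\emptyset$, there is one fibre, namely $\pi_JE$.

\begin{prop}\label{prop:fibre}
\emph{(i)} If $H\ne\emptyset$, every component of every fibre is crossing.

\emph{(ii)} If $\#H\le2$, every fibre has at most $2N$ components.
\end{prop}

The proof of (ii) compares short and long runs of digits, as Xiao \cite{Xiao} does for fractal squares.

\begin{proof}
(i) The fibre $F_\tau$ is the decreasing intersection of the sets
$$F_{\tau,k}=\bigcup\{\pi_HP_v:v\in\bD^k,\ \pi_Gv=\tau_1\dots\tau_k\}.$$
If it has a non-crossing component, then some $F_{\tau,k}$ has a non-crossing component $C$. By \eqref{eq:generic} we can change $\tau$ after the $k$-th place so that $\Pi(\tau)$ is a trivial point of $\pi_GE$ with a unique coding. The set $F_{\tau,k}$ is unchanged, and each of its boxes meets the new fibre. Hence $\pi_JE$ has a component inside $\{\Pi(\tau)\}\times C$. By Lemma \ref{lem:cross}, $J$ is good, contrary to $H\ne\emptyset$.

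(ii) If $\#H=0$ the fibres are points, and if $\#H=1$ they equal $[0,1]$ by (i). Let $H=\{i,i'\}$ and fix $\tau$. For $t\in\pi_G\bD$, the fibre $F_{t\tau}$ is a union of at most $N$ affine copies of $F=F_\tau$, placed according to the planar pattern
$$\bD(t)=\{\pi_Hc:c\in\bD,\ \pi_Gc=t\}.$$
It suffices to bound the number of components of $F_{t\tau}$, and we may assume that $F$ is disconnected.

By (i) and (T3), all components of $F$ cross in the same direction, say the direction $i$, which we call horizontal. At most one of them meets the top side of the square. Indeed, suppose that two of them meet it, at $y$ and $y'$, with $y$ to the left of $y'$. The first joins $y$ to the right side and the second joins $y'$ to the left side, contradicting (T3). The same holds for the bottom side.

Some pattern $\bD(t_0)$ has a row that is neither empty nor full. Otherwise $F$ would be the product of $[0,1]$ with a fibre for the set $G\cup\{i'\}$. The largest good subset of that set is again $G$, so $F$ would be the whole square.

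Suppose that a row of some pattern $\bD(t')$ contains a maximal run of $r<n_i$ consecutive digits. We claim that every component of the strip $F+(\{0,\dots,r-1\}\times\{0\})$ meets $\R\times\{0,1\}$. The affine copy of this strip in $F_{t'\tau}$ meets the remaining copies of $F$ only along its top and bottom lines. By (T2), a component avoiding these lines would be a non-crossing component of $F_{t'\tau}$, which is excluded by (i). This proves the claim.

The claim also holds for $r=n_i$, because a strip of that length is a union of translates of a shorter strip coming from $\bD(t_0)$. Therefore every component of $F_{t\tau}$ contains the top or the bottom component of one of the copies of $F$. There are at most $2N$ of these.
\end{proof}

\section{\textbf{Proofs of Theorems \ref{thm:index} and \ref{thm:drop}}}

Let $\ell=(\ell_1,\dots,\ell_d)$ be integers with $\ell_1\ge\dots\ge\ell_d\ge\ell_{d+1}:=0$, and put $k_j=\ell_j-\ell_{j+1}$. To $\omega\in\bD^\N$ associate the box whose $i$-th side is the $i$-th side of $P_{\omega_1\dots\omega_{\ell_i}}$. It contains $\Pi(\omega)$. Let $E(\ell)$ be the union of these boxes, and $\nu_E(\ell)$ the number of its components.

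Take $\ell_j(\delta)=\lceil\log(1/\delta)/\log n_j\rceil$. The boxes then belong to one grid, with sides in $(\delta/n_d,\delta]$. Hence
\begin{equation}\label{eq:compare}
h_E(2\sqrt d\,\delta)\le\nu_E(\ell(\delta))\le h_E(\delta/n_d),\qquad k_j=\theta_j\log(1/\delta)+O(1).
\end{equation}

\begin{lem}\label{lem:lower}
There is $C>0$ such that $\nu_E(\ell)\ge C\prod_jN_{G_j}^{k_j}$ for all $\ell$.
\end{lem}

\begin{proof}
Extensions of island words are island words. So there are $p$ and words $u_j\in\bD^p$ such that $\pi_{G_j}u_j$ is an island word of $\pi_{G_j}E$ whenever $G_j\ne\emptyset$. Choose $\bD_j\subset\bD$ mapped bijectively onto $\pi_{G_j}\bD$.

Form sequences $\omega$ as follows. For each $j$ with $G_j\ne\emptyset$ and $k_j\ge p$, fill the positions $\ell_{j+1}+1,\dots,\ell_j$ with any word of $\bD_j^{k_j-p}$ followed by $u_j$. Put a fixed digit in all other positions. This gives at least $N^{-dp}\prod_jN_{G_j}^{k_j}$ sequences.

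If two of them differ in the $j$-th block, their images under $\pi_{G_j}\Pi$ lie in different islands of $(\pi_{G_j}E)_{\ell_j}$. This set contains $\pi_{G_j}(E(\ell))$, since $\ell_i\ge\ell_j$ for $i\in G_j$. So the two sequences code points in different components of $E(\ell)$.
\end{proof}

For upper bounds we add one coordinate at a time. Let $Z_0$ be a point and
$$Z_j=(\pi_{[j]}E)(\ell_1-\ell_{j+1},\dots,\ell_j-\ell_{j+1}).$$
Then $Z_d=E(\ell)$ and
\begin{equation}\label{eq:rec}
Z_j=\bigcup_{v\in(\pi_{[j]}\bD)^{k_j}}S_v(Z_{j-1}\times[0,1]).
\end{equation}
Let $z_j$ be the number of components of $Z_j$. Put $m_j=\min\{n_i:i\in[j]\setminus G_j\}$, with $m_j=1$ if $G_j=[j]$.

\begin{lem}\label{lem:upper}
We have $z_j\le(N_{[j]}/m_j)^{k_j}z_{j-1}$. If $j-\#G_j\le2$, then also $z_j\le2N\,N_{G_j}^{k_j}z_{j-1}$.
\end{lem}

\begin{proof}
By \eqref{eq:rec}, $Z_j$ is the union of $N_{[j]}^{k_j}z_{j-1}$ connected pieces $S_v(C\times[0,1])$, where $C$ is a component of $Z_{j-1}$. For each $C$ choose $\omega_C\in\bD^\N$ with $\pi_{[j-1]}\Pi(\omega_C)\in C$. Consider the fibres for $J=[j]$. The piece indexed by $(v,C)$ contains $S_v(\pi_{[j]}\Pi(\omega_C))$, so it meets
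$$\{\Pi(\tau)\}\times F_\tau\subset Z_j,\qquad\text{where }\tau=(\pi_{G_j}v)(\pi_{G_j}\omega_C).$$
At most $N_{G_j}^{k_j}z_{j-1}$ sequences $\tau$ occur. Proposition \ref{prop:fibre}(ii) gives the second bound.

The first bound is clear if $G_j=[j]$. Otherwise, by Proposition \ref{prop:fibre}(i), each component of $Z_j$ crosses the cube in some direction $i\in[j]\setminus G_j$. A piece has extent at most $n_i^{-k_j}$ in that direction, so the component contains at least $m_j^{k_j}$ pieces.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:index}}]
The lower bound follows from Lemma \ref{lem:lower} and \eqref{eq:compare}. Suppose that the defect is at most $2$, and take $\ell=\ell(\delta)$. If $\theta_j=0$, then $k_j=0$ and $z_j=z_{j-1}$. For all other $j$ the second bound of Lemma \ref{lem:upper} applies. Hence
$$\nu_E(\ell)\le(2N)^d\prod_jN_{G_j}^{k_j}\asymp\delta^{-\gamma(E)},$$
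and \eqref{eq:compare} completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:drop}}]
Let $\{a,\dots,b\}$ be a maximal run in $B(E)$. The set $[a-1]$ is good, so $m_j\ge n_a$ for $a\le j\le b$. Moreover,
\begin{equation}\label{eq:run}
\sum_{j=a}^b\theta_j\log n_a=1-\frac{\log n_a}{\log n_{b+1}}.
\end{equation}
The upper bound now follows from the first bound of Lemma \ref{lem:upper}, together with \eqref{eq:dim} and \eqref{eq:compare}.

For sharpness, start from a point and extend the digit set one coordinate at a time.
\begin{itemize}
\item If $j$ begins a run of $B$, take the product with $\{0,\dots,n_j-1\}$.
\item If $j$ is a later element of a run, or $j=1\notin B$, take the product with $\{0,n_j-1\}$.
\item If $1<j\notin B$, append $0$ to one digit and $n_j-1$ to all the others.
\end{itemize}
After the first step there are at least two digits, so the sponge is non-degenerate. In the third case one pillar of level $1$ is isolated, since $n_j\ge3$. So $[j]$ is good by Lemma \ref{lem:cross}. If $j$ lies in a run beginning at $a$, then $\pi_{[j]}E$ is the product of $\pi_{[a-1]}E$, an interval and $j-a$ Cantor sets. Thus $G_j=[j]\setminus\{a\}$ and $N_{G_j}=N_{[j]}/n_a$. It follows that $B(E)=B$, that the defect is at most $1$, and by \eqref{eq:run} that $\gamma(E)=\dim_BE-\kappa(B)$. Now apply Theorem \ref{thm:index}.
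\end{proof}

\section{\textbf{Proof of Theorem \ref{thm:fail}}}

For a sponge $K$, let $\nu_k(K)$ be the number of components of $K_k$. The theorem will follow from the next statement.

\begin{prop}\label{prop:osc}
There are constants $0<\lambda_-<\lambda_+$ with the following property. For all sufficiently large even $n_1\le n_2\le n_3\le n_1+4$, some sponge $K\subset\R^3$ with these bases satisfies
$$\liminf_{k\to\infty}\frac{\log\nu_k(K)}k\le\lambda_-,\qquad\limsup_{k\to\infty}\frac{\log\nu_k(K)}k\ge\lambda_+.$$
\end{prop}

The digit set will consist of many interlaced networks, one for each letter of a coloured alphabet. Components of $K_k$ will be classes of words of length $k$. Roughly, the colour of the $j$-th letter can be changed when the rest of the word can be moved into a test set by a group element of size $O(j)$. The size required, divided by the length of the rest, fluctuates. This produces the oscillation.

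A fractal cube made of two interlaced networks appears in Drozdov and Tetenov \cite{DT}. Our group is a variant of the lamplighter group acting on power series \cite{GZ}; see \cite{Nek} for self-similar actions in general. The fluctuation comes from the Frobenius identity, as in Ledrappier's example \cite{Led}.

\subsection{A group acting on words}

Let $\F$ be the field with $17$ elements, and let $u=1-t\in\F[[t]]$. Put
$$V_r=\spn_\F\{u^i:|i|\le r\},\qquad U_r=\spn_\F\{u^{-1},\dots,u^{-r}\}.$$
Let $\Gamma$ be the group of affine maps of $\F[[t]]^2$ generated by the involutions
\begin{align*}
s_1(y,y')&=(y',y),& s_2(y,y')&=(uy',u^{-1}y),\\
s_3(y,y')&=(-y,-y'),& s_4(y,y')&=(1-y,-y').
\end{align*}
Here $s_2s_1=\diag(u,u^{-1})$, and $s_4s_3$ is the translation by $(1,0)$. So $\Gamma$ consists of all maps $g(\xi)=L\xi+f$, where $f\in\F[u,u^{-1}]^2$ and $L$ is $\pm\diag(u^j,u^{-j})$, possibly composed with $s_1$. Let $|g|$ be the least $r\ge0$ such that all entries of $L$ and $f$ lie in $V_r$. Then $|gg'|\le|g|+|g'|$.

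Let $A=(\F^{16})^2$. Grouping coefficients in blocks of $16$ identifies $A^k$ with $(\F[[t]]/t^{16k})^2$, so $\Gamma$ acts on $A^k$. On words over any alphabet, $\sigma$ denotes deletion of the first letter. Put $\partial f=(f-f(0))/t$. For $j\ge1$,
$$\partial u^j=-(1+u+\dots+u^{j-1}),\qquad\partial u^{-j}=u^{-1}+\dots+u^{-j}.$$
Thus $\partial V_r\subset V_r$ and $\partial U_r=U_r$. For $\alpha\in A$, viewed as a pair of polynomials of degree less than $16$, define $g|_\alpha(\xi)=L\xi+\partial^{16}(L\alpha+f)$. Since $\partial^{16}(t^iu^j)=\partial^{16-i}u^j$ for $0\le i<16$, we have, with juxtaposition denoting concatenation,
\begin{equation}\label{eq:section}
g(\alpha\xi)=g(\alpha)\,g|_\alpha(\xi),\qquad g|_\alpha\in\Gamma,\qquad\big|\,g|_\alpha\big|\le|g|.
\end{equation}

Let $A_0\subset A$ consist of the letters whose first component begins with two zeros. So $(y,y')\in A_0^k$ means that the coefficient of $t^n$ in $y$ vanishes for all $n<16k$ with $n\equiv0,1\pmod{16}$.

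For $M\ge1$ let $\Gamma_M$ be the set of products of $M$ maps of the form
\begin{equation}\label{eq:elementary}
(y,y')\mapsto(u^{-1}(y+\beta),uy'),\qquad\beta\in\F.
\end{equation}
Each map \eqref{eq:elementary} has size $1$. On the first component, $\Gamma_M$ acts by the maps $y\mapsto u^{-M}y+f$, where $f$ ranges over $U_M$.

\begin{lem}\label{lem:algebra}
Let $q$ be a power of $17$.

\emph{(i)} If $Mj\ge2q$ and $0\le b\le q$, then for every $\zeta\in A^{j+b}$ there are $g_1,\dots,g_j\in\Gamma_M$ with $g_j\sigma\cdots g_1\sigma\zeta\in A_0^b$.

\emph{(ii)} If $q$ is large and $b=\lceil q/5\rceil$, there is $\xi\in A^b$ such that $g\xi\notin A_0^b$ whenever $|g|\le q$.
\end{lem}

\begin{proof}
We have $u^q=1-t^q$. So $U_q$ is the space of series with $q$-periodic coefficients. Likewise $U_{2q}=\{P/(1-t^q)^2:\deg P<2q\}$ is the space of series $\sum f_nt^n$ such that, for each $0\le s<q$, the coefficient $f_{s+qi}$ is an affine function of $i$ modulo $17$.

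(i) Extend $\zeta$ to an element of $\F[[t]]^2$. Since $u^{-M}\partial^{16}U_r+U_M=U_{r+M}$, the first components of the elements $g_j\sigma\cdots g_1\sigma\zeta$ fill a coset of $U_{Mj}\supset U_{2q}$. As $q\equiv1\pmod{16}$, for each $s$ exactly two $i\in\{0,\dots,15\}$ satisfy $s+qi\equiv0,1\pmod{16}$. An affine function can take arbitrary values at two distinct points of $\F$. So the coset contains a series whose coefficients vanish at all $n<16q$ with $n\equiv0,1\pmod{16}$.

(ii) Suppose that $g\xi\in A_0^b$ and $|g|\le q$. The first component of $g\xi$ is $\pm u^jy+f$, where $y$ is one of the two components of $\xi$, $|j|\le q$ and $f\in V_q$. The series $f$ is a polynomial of degree at most $q$ plus an element of $U_q$, so $f_{n+q}=f_n$ for $n>q$. Since $16b>3q$, the coefficients of $u^jy$ at $n$ and $n+q$ agree for every multiple $n$ of $16$ in $(q,2q]$.

These are at least $\lfloor q/16\rfloor$ independent linear conditions on $y$, because the pairs $\{n,n+q\}$ are disjoint and $u$ is a unit. The proportion of $\xi\in A^b$ for which such a $g$ exists is therefore at most $2(2q+1)17^{-\lfloor q/16\rfloor}$. This is less than $1$ for large $q$.
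\end{proof}

Only three coordinate directions are available, so we pass to three generators, using the commutator device of Neumann and Neumann \cite{NN}. Let $Y=\Z/16\times\Z/2$ and $W=\Gamma^Y\rtimes\mathrm{Sym}(Y)$. Embed $\Gamma$ in $W$ as the constant functions. For $w\in W$, let $|w|$ be the largest size of its entries; this is again subadditive.

\begin{lem}\label{lem:three}
There are involutions $a_1,a_2,a_3\in W$, with $a_1a_2=a_2a_1$, such that every $g\in\Gamma$ is given by an \emph{even word}, that is, a product in which each $a_i$ occurs an even number of times.
\end{lem}

\begin{proof}
We work in the subgroup $(\Gamma^2\rtimes\Z/2)^{\Z/16}\rtimes\mathrm{Sym}(\Z/16)$. In $\Gamma^2\rtimes\Z/2$, let $r_0$ be the swap and $r_i=(s_i,1)$ for $1\le i\le4$. Then $(r_0r_i)^2=(r_ir_0)^2=(s_i,s_i)$.

Let $a_1$ have entry $r_0$ at $0$, entry $r_i$ at $\pm(2i-1)$, and entry $1$ at the non-zero even residues. Let $a_2$ and $a_3$ be the permutations $y\mapsto-y$ and $y\mapsto1-y$ of $\Z/16$. Then $a_1a_2=a_2a_1$, and $\rho=a_3a_2$ is the rotation by $1$.

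For $m=2i-1$, the involutions $a_1$ and $\rho^ma_1\rho^{-m}$ both have non-trivial entries only at $0$ and $m$. So $(a_1\rho^ma_1\rho^{-m})^2$ has entry $(s_i,s_i)$ at $0$ and $m$, and $1$ elsewhere. Since $m$ is odd, the product of its conjugates by $\rho^{2j}$, $0\le j<8$, is $s_i$. Conjugates of squares are even words, and the $s_i$ generate $\Gamma$.
\end{proof}

For $Q\ge2$ let $X=A\times Y\times\{1,\dots,Q\}$. The last entry of a letter is its \emph{colour}, and the $A$-entries of a word form its \emph{$A$-track}. An element $w=((g_y)_y,\varpi)\in W$ acts on $X^k$ as follows. If $y$ is the $Y$-entry of the first letter, apply $g_y$ to the $A$-track and replace this one entry $y$ by $\varpi(y)$. Colours are neither read nor changed, and $\Gamma$ acts on the $A$-track alone. By \eqref{eq:section},
$$w(xz)=w(x)\,w|_x(z)\qquad(x\in X,\ z\in X^k),$$
where $w|_x\in\Gamma$ does not depend on the colour of $x$.

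\subsection{The digit set}

Let $e_1,e_2,e_3$ be the standard basis of $\Z^3$. Put
$$e_4=e_1+e_2,\quad a_4=a_1a_2,\quad X_1=X_2=X_3=X,\quad X_4=A_0\times Y\times\{1,\dots,Q\}.$$
Two lattice points are \emph{adjacent} if their distance in the maximum norm is $1$.

\begin{lem}\label{lem:digits}
There is $M\ge1$ with the following property. For every $Q\ge2$ and all sufficiently large even $n_1\le n_2\le n_3\le n_1+4$, there are a non-degenerate digit set $\bD=\bigsqcup_{x\in X}T_x$ and a labelling $w:\bD\to W$, with $|w(c)|\le2M$, such that:
\begin{itemize}
\item[(D1)] Each $T_x$ is non-empty and connected by unit steps. If $c,c+e_i\in T_x$ with $1\le i\le4$, then $w(c)=a_iw(c+e_i)$.
\item[(D2)] For $1\le i\le4$ and $x\in X_i$ there is a \emph{port}: a pair $c^+_{i,x}\in T_{a_i(x)}$, $c^-_{i,x}\in T_x$ with
$$c^+_{i,x}+e_i=c^-_{i,x}+\Lambda e_i,\qquad w(c^+_{i,x})=a_i(a_i|_x)^{-1},\qquad w(c^-_{i,x})=1.$$
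If $c,c'\in\bD$, $e\in\Z^3\setminus\{0\}$ and $c$ is adjacent to $c'+\Lambda e$, then $(c,c',e)$ or $(c',c,-e)$ is one of the triples $(c^+_{i,x},c^-_{i,x},e_i)$.
\item[(D3)] For each $g\in\Gamma_M$ and each ordered pair $x\ne x'$ of letters differing only in colour there is a \emph{link}: a pair $c\in T_{x'}$, $c+e_4\in T_x$ with $w(c)=a_4g$ and $w(c+e_4)=g$. Links are the only adjacent pairs of digits from different sets $T_x$.
\end{itemize}
\end{lem}

\begin{proof}
Along every path below, a unit step $\pm e_i$ multiplies the label on the left by $a_i$.

\emph{The grid.} Consider the lattice points with at most one odd coordinate. They are the vertices and the midpoints of the edges of the grid $2\Z^3$. Label vertices by $1$, and midpoints of edges parallel to $e_i$ by $a_i$. The relation in (D1) holds on this set. For $i=4$ the two labels are $a_1$ and $a_2$, and we use $a_1a_2=a_2a_1$.

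\emph{Connectors.} For a port put $(g,g')=((a_i|_x)^{-1},1)$. For a link put $i=4$ and $g'=g$. Let $e'=e_i$ if $i\le3$, and $e'=e_1$ if $i=4$. The \emph{connector} of the port or link is the path with the following steps, all in positive directions:
\begin{itemize}
\item unit steps reading an even word for $g$ from right to left; then the one or two unit steps that add up to $e_i$; then $e',e'$;
\item one \emph{marked} step $e_i$;
\item $e',e'$; then unit steps reading an even word for $g'$ from left to right.
\end{itemize}
Label the half before the marked step starting from $1$, and the half after it starting from $g'$. The marked step then goes from label $a_ig$ to label $g'$, and both ends of the connector have label $1$. The two ends and the head of the marked step are congruent modulo $2$; we shall place them in $2\Z^3$. The second half is assigned to $T_x$. The first half is assigned to $T_{a_i(x)}$ for a port, and to $T_{x'}$ for a link.

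The connector is monotone in each coordinate. Hence two points of one half that differ by a unit vector are consecutive, and two that differ by $e_4$ are joined by the steps $e_1,e_2$ in some order. So the relation in (D1) holds on each half. Because of the steps $e'$, the marked step joins the only adjacent pair of points from different halves. All this remains true if the connector is prolonged monotonically at both ends by grid edges.

\emph{The constant $M$.} Fix even words for the maps \eqref{eq:elementary} and for the elements $(a_i|_x)^{-1}$. For $g\in\Gamma_M$ use a concatenation of $M$ of the former, and for $1$ use the empty word. Every label then has the form $w_0g''$, where $|g''|\le M$ and $w_0$ lies in a finite subset of $W$ independent of $M$ and $Q$. Choose $M$ at least as large as all these $|w_0|$.

\emph{Placement.} Give the connectors distinct sites $p\in[0,1]^3$. For a port with $i\le3$, take $p$ in the relative interior of the facet $\{p_i=0\}$. For a port with $i=4$, take $p$ in the relative interior of the edge $\{p_1=p_2=0\}$. For a link, take $p$ in the open cube. Represent the second half by a short segment from $p$ in the direction $(1,1,1)$. Represent the first half by a short segment in the direction $-(1,1,1)$, starting from $p+e_i$ for a port and from $p$ for a link.

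For each $x$, join the free ends of the segments assigned to $T_x$ by a polygonal tree in the open cube. By general position in dimension three, we can take these trees pairwise disjoint and meeting the segments only in their free ends.

Now apply $\Lambda$ to this fixed picture. Place each connector so that the head of its marked step is a point of $2\Z^3$ nearest to $\Lambda p$. For a port, translate the first half by $\Lambda e_i\in2\Z^3$. Prolong each half monotonically by grid edges along its segment. Replace each tree by a connected union of grid edges joining the ends of these prolongations. All this can be done within a distance of the picture that is bounded independently of $n_1$. Let $T_x$ be the resulting set for the letter $x$.

For large $n_1$ these sets lie in $\prod_i\{0,\dots,n_i-1\}$, and disjoint parts of the picture give non-adjacent points. Two adjacent points of one $T_x$ therefore lie both in its grid part, or both on one prolonged half. Different sets $T_x$ come close only at the sites of links, and different translates $\bD+\Lambda e$ come close only at the sites of ports. So (D1)--(D3) follow from the properties of the grid and the connectors. The ports give digits at all six facets, so $\bD$ is non-degenerate.
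\end{proof}

\subsection{Counting components}

Let $K$ be the sponge given by Lemma \ref{lem:digits}. Define $\Phi:\bD^k\to X^k$ recursively: it fixes the empty word, and
\begin{equation}\label{eq:Phi}
\Phi(c\eta)=x\;w(c)^{-1}\big(\Phi(\eta)\big)\qquad(c\in T_x).
\end{equation}
For $z=x_1\dots x_k\in X_i^k$ write $c^\pm_{i,z}=c^\pm_{i,x_1}\dots c^\pm_{i,x_k}$. By (D2) and induction,
\begin{equation}\label{eq:ports}
\Phi(c^-_{i,z})=z,\qquad\Phi(c^+_{i,z})=a_i(z).
\end{equation}
For the second identity, note that $\Phi(c^+_{i,xz})=a_i(x)\,a_i|_x(a_i^{-1}a_i(z))=a_i(xz)$.

\begin{lem}\label{lem:coding}
\emph{(i)} For every $z\in X^k$, the union of the pillars $P_\omega$ with $\Phi(\omega)=z$ is non-empty and connected.

\emph{(ii)} Two pillars of level $k$ meet and have different images under $\Phi$ if and only if their words have the form
\begin{equation}\label{eq:move}
\omega=v\,(c+e_4)\,c^-_{4,z},\qquad\omega'=v\,c\,c^+_{4,z},
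\end{equation}
where $(c,c+e_4)$ is a link, $v\in\bD^{j-1}$ and $z\in X_4^{k-j}$ for some $1\le j\le k$. In that case $\Phi(\omega)$ and $\Phi(\omega')$ differ only in the colour of the $j$-th letter.
\end{lem}

\begin{proof}
For $e\in\Z^3$, the pillar $P_{c\eta}$ meets $P_{c'\eta'}+e$ if and only if $P_\eta$ meets $P_{\eta'}+c'+\Lambda e-c$. By (D2) and induction we get the following, for $e\ne0$ and non-empty words $\eta,\eta'$ of equal length.
\begin{itemize}
\item[$(*)$] $P_\eta$ meets $P_{\eta'}+e$ if and only if $(\eta,\eta',e)$ or $(\eta',\eta,-e)$ equals $(c^+_{i,z},c^-_{i,z},e_i)$ for some $i$ and some word $z$ over $X_i$.
\end{itemize}

(i) We use induction on the length. By \eqref{eq:Phi},
$$\Phi^{-1}(xz)=\bigcup_{c\in T_x}c\,\Phi^{-1}(w(c)z),$$
and each part gives a non-empty connected set. Let $c,c+e_i\in T_x$ with $i\le3$, and put $z'=w(c+e_i)z$. By (D1) and \eqref{eq:ports}, the words $c\,c^+_{i,z'}$ and $(c+e_i)\,c^-_{i,z'}$ lie in the parts indexed by $c$ and $c+e_i$. Their pillars meet. Since $T_x$ is connected by unit steps, (i) follows.

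(ii) Suppose that the pillars of $vc\eta$ and $vc'\eta'$ meet, where $c\ne c'$. Then $c$ and $c'$ are adjacent.

Assume first that both lie in one $T_x$. If $\eta$ is empty, then $\Phi(c)=\Phi(c')$. Otherwise, by $(*)$ and \eqref{eq:ports}, we may assume that $c'=c+e_i$ and $\Phi(\eta)=a_i\Phi(\eta')$. Then (D1) gives $\Phi(c\eta)=\Phi(c'\eta')$. In both cases the full words have the same image.

So if the images differ, we may assume by (D3) that $(c,c')$ is a link, and $(*)$ gives the form \eqref{eq:move}. Conversely, the pillars of the words \eqref{eq:move} meet. With $g,x,x'$ as in (D3),
$$\Phi((c+e_4)c^-_{4,z})=x\,g^{-1}(z),\qquad\Phi(c\,c^+_{4,z})=x'\,g^{-1}(z).$$
These words differ only in their first colour. Since $W$ ignores colours, $\Phi(\omega)$ and $\Phi(\omega')$ differ exactly in the $j$-th colour.
\end{proof}

Call the exchange of $\Phi(\omega)$ and $\Phi(\omega')$ in \eqref{eq:move} a \emph{move at position $j$}. By Lemma \ref{lem:coding}, $\nu_k(K)$ is the number of classes of $X^k$ under moves.

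\begin{proof}[\textbf{Proof of Proposition \ref{prop:osc}}]
Let $q$ run through the large powers of $17$.

\emph{Scales with few components.} Put $m=\lceil2q/M\rceil$ and $k=m+q$. Let $z\in X^k$ and $m\le j\le k$. By Lemma \ref{lem:algebra}(i) there are $g_1,\dots,g_j\in\Gamma_M$ such that the words $z^{(0)}=z$ and $z^{(l)}=g_l\sigma z^{(l-1)}$ satisfy $z^{(j)}\in X_4^{k-j}$.

For $1\le l\le j$, choose a link in (D3) with $g=g_l$ and with $x$ the first letter of $z^{(l-1)}$. Let $\omega_l$ be its digit in $T_x$. By \eqref{eq:Phi} and \eqref{eq:ports},
$$\Phi(\omega_1\dots\omega_j\,c^-_{4,z^{(j)}})=z.$$
In the last link, $x'$ may have any colour other than that of $x$. So the $j$-th colour of $z$ can be changed arbitrarily by a move. This holds for all $z$ and all $j\ge m$, whence $\nu_k(K)\le(\#A\,\#Y)^kQ^m$. Since $m/k\to4/(2M+4)$, we may take
$$\lambda_-=\log(\#A\,\#Y)+\frac4{2M+4}\log Q.$$

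\emph{Scales with many components.} Put $m=\lfloor q/(2M)\rfloor$, $b=\lceil q/5\rceil$ and $k=m+b$. Take $\xi$ from Lemma \ref{lem:algebra}(ii), and $\zeta\in A^k$ with $\sigma^m\zeta=\xi$. Moves preserve the $A$-track. We claim that no move at a position $j\le m$ applies to a word with $A$-track $\zeta$.

Suppose that one does, with $\omega$ as in \eqref{eq:move}. By \eqref{eq:Phi},
$$w(\omega_j)\sigma\cdots w(\omega_1)\sigma\,\Phi(\omega)=\Phi(\sigma^j\omega)\in X_4^{k-j}.$$
By \eqref{eq:section}, the $A$-track of the left side is $g\sigma^j\zeta$ for some $g\in\Gamma$ with $|g|\le2Mj\le q$. Deleting $m-j$ more letters gives $g'\xi\in A_0^b$ with $|g'|\le q$. This contradicts the choice of $\xi$.

Hence words with $A$-track $\zeta$ keep their first $m$ colours, and $\nu_k(K)\ge Q^m$. Since $m/k\to5/(2M+5)$, we may take
$$\lambda_+=\frac5{2M+5}\log Q.$$

Finally, $5/(2M+5)>4/(2M+4)$, and $M,A,Y$ do not depend on $Q$. Fix $Q$ so large that $\lambda_+>\lambda_-$. Neither constant depends on the bases.
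\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:fail}}]
Take $E=K$ from Proposition \ref{prop:osc}. We have $K\subset K_{\ell_1}\subset K(\ell)\subset K_{\ell_3}$, and every component of these sets meets $K$. Hence
\begin{equation}\label{eq:sandwich}
\nu_{\ell_3}(K)\le\nu_K(\ell)\le\nu_{\ell_1}(K).
\end{equation}
By \eqref{eq:compare}, the left side of \eqref{eq:fail} is at most $\lambda_-/\log n_1$, and the right side is at least $\lambda_+/\log(n_1+4)$. The second number is larger when $n_1$ is large.
\end{proof}

\section{\textbf{Proof of Theorem \ref{thm:range}}}

(i) For each $j$ there is a good set $[i]$ with $\max(0,j-2)\le i\le j$. So the defect is at most $2$, and Theorem \ref{thm:index} applies.

(ii) Suppose that $j,j+1,j+2\in B$. Let $K$ be given by Proposition \ref{prop:osc} with bases $n,n+2,n+4$, where $n$ is large and even. It satisfies \eqref{eq:fail}, so $B(K)=\{1,2,3\}$ by (i).

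Start from a point and add the coordinates in order, with strictly increasing bases.
\begin{itemize}
\item For the coordinates $j,j+1,j+2$, take the product with $K$.
\item For any other $i\in B$, take the product with $[0,1]$.
\item For $i\notin B$, let $N'$ be the current number of digits and choose $n_i>2N'$. Append the numbers $1,3,\dots,2N'-1$ to the digits, one to each.
\end{itemize}
The resulting sponge $E$ is non-degenerate. After a step of the third kind the pillars of level $1$ are pairwise disjoint, so $\pi_{[i]}E$ is totally disconnected. A product has no trivial point if one of its factors has none. Hence $B(E)=B$, and $E$ is totally disconnected if $d\notin B$.

The function $\nu$ is multiplicative on products. If a step of the third kind turns $E'$ into $E''$, then \eqref{eq:rec} gives
$$\nu_{E''}(\ell_1,\dots,\ell_i)=(N')^{\ell_i}\,\nu_{E'}(\ell_1-\ell_i,\dots,\ell_{i-1}-\ell_i).$$
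Let $s\le d+1$ be the least integer greater than $j+2$ that is not in $B$. For $\ell=\ell(\delta)$ we obtain
$$\log\nu_E(\ell)=\beta\log(1/\delta)+\log\nu_K(\ell_j-\ell_s,\ \ell_{j+1}-\ell_s,\ \ell_{j+2}-\ell_s)+O(1),$$
where $\beta$ is a constant. As $\delta\to0$, each argument of $\nu_K$ tends to infinity by jumps of size at most $1$, so it takes all large integer values. By \eqref{eq:compare}, \eqref{eq:sandwich} and Proposition \ref{prop:osc},
\begin{align*}
\liminf_{\delta\to0}\frac{\log h_E(\delta)}{\log(1/\delta)}&\le\beta+\lambda_-\Big(\frac1{\log n}-\frac1{\log n_s}\Big),\\
\limsup_{\delta\to0}\frac{\log h_E(\delta)}{\log(1/\delta)}&\ge\beta+\lambda_+\Big(\frac1{\log(n+4)}-\frac1{\log n_s}\Big).
\end{align*}
Choose $n$ so large that $\lambda_+/\log(n+4)>\lambda_-/\log n$. If $s\le d$, choose $n_s$ sufficiently large afterwards. The second bound then exceeds the first, so $E$ satisfies \eqref{eq:fail}. \qed

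\end{document}
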